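# The anytime reliability of channels with noisy output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect feedback greatly improves the tradeoff between end-to-end delay and probability of error, and on erasure channels the improvement survives an unreliable return link if the receiver codes over it. This paper treats the other standard model of imperfect feedback, in which the encoder sees each channel output through a second noisy channel.

The anytime reliability function is determined exactly, by a single-letter formula, at all sufficiently high rates. The result holds for every forward DMC with positive transition probabilities and every feedback DMC whose zero-error capacity is zero, and so for any two noisy binary symmetric channels. The formula reduces to the sphere-packing bound without feedback and to the uncertainty-focusing bound with perfect feedback.

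For arbitrary DMCs, the fixed-delay and anytime exponents both behave near capacity as $(C-R)^2/(2v_h)$, where $v_h$ is the part of the channel dispersion that the feedback hides from the encoder. The linear growth familiar from perfect feedback survives if and only if $v_h=0$.

## I. Introduction

A communication system buys reliability with delay, and the price depends on what the transmitter knows about the channel's recent behavior. A transmitter that knows nothing must keep sending new data through a bad stretch. One that knows everything can hold the new data back and finish the old. Real transmitters lie in between, and a designer would like to know what their partial knowledge is worth.

Much is known about the two extremes. Without feedback, the sphere-packing bound limits the error exponent with respect to delay. Pinsker [1] showed this for the binary symmetric channel (BSC), and Palaiyanur and Sahai [2] showed it for all DMCs. Tree codes meet the bound at high rates [3], where it is quadratic in the gap to capacity. With perfect feedback, Sahai [4] showed that the exponent grows linearly in the gap and is limited by the uncertainty-focusing bound. Block codes on symmetric channels get no such benefit [5]. The delay-universal, or "anytime," form of the exponent also governs stabilization over noisy channels [6].

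Whether the gains from feedback survive noise is an old worry [7]. The starting point of this paper is Sahai's work [8], which shows that they do for erasure channels when the receiver encodes acknowledgments on the return link. Its methods need zeros in the channel matrix. It ends with two questions: what happens on channels like the BSC, and how can the upper bounds be tightened to account for unreliable feedback?

Later work on noisy feedback has mostly concerned a single message. Draper and Sahai [9] studied variable-length codes. For uncoded noisy feedback of the channel outputs, Kim, Lapidoth and Weissman [10] showed that the doubly exponential error decay on the Gaussian channel is lost. In the same model, Burnashev and Yamamoto [11] improved the low-rate block exponent of the BSC when the feedback noise is small. Streaming has been studied further without feedback [12] and with perfect feedback [13], [14]. We know of no earlier converse for streaming that depends on the noise in output feedback.

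This paper answers both questions of [8] for noisy output feedback, with bounds that meet. The organizing idea is to split atypical channel behavior into a part that shows in the feedback and a part that is hidden. A related split appears in the bound of Chang and Sahai [15] for source coding with decoder side-information.

Section II states the results and compares them with the two extremes. Section III gives the code. Section IV proves a converse for fixed delay and finds the behavior near capacity. Section V contains the main argument, an anytime converse that matches the code exactly.

## II. Definitions and main results

Alphabets are finite and rates are in nats.

**Definition 2.1.** A *channel with noisy output feedback* consists of a forward DMC $W(y|x)$ and a feedback DMC $F(z|y)$. On input $X_t$, the decoder receives $Y_t$ and the encoder receives $Z_t$, with joint law
$$G(y,z|x)=W(y|x)F(z|y).$$
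We assume that $W$ has capacity $C>0$ and that every output letter can occur.

**Definition 2.2.** At rate $R$, independent fair bits $B_i$ arrive at times $t_i=\lceil i\ln 2/R\rceil$. The *encoder* computes $X_t$ from $Z^{t-1}$, the bits with $t_i\le t$, and independent common randomness $\Omega$. The *decoder* computes estimates $\widehat B_i(t)$ from $(\Omega,Y^t)$. Write $p_i(t)=\Pr(\widehat B_i(t)\ne B_i)$.

**Definition 2.3.** The *anytime reliability* $E_{\rm any}(R)$ is the supremum of the $\alpha$ for which some code and some constant $\kappa$ satisfy
$$p_i(t)\le \kappa e^{-\alpha(t-t_i)}\quad\text{for all } i,t. \tag{1}$$
The *fixed-delay reliability* $E_{\rm fd}(R)$ is the supremum of the $\alpha$ such that, for arbitrarily large $d$, some code depending on $d$ has $\sup_i p_i(t_i+d)\le e^{-\alpha d}$. Clearly $E_{\rm any}\le E_{\rm fd}$.

A *test channel* is a channel $V(y,z|x)$ that vanishes wherever $G$ does. Its marginals are $V_Y$ and $V_Z$. For an input distribution $P$, let $I(P,V)$ be the mutual information between $X$ and $Y$ under $PV$, and put
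$$D(P,V)=D(V\|G\,|P),\qquad D_z(P,V)=D(V_Z\|G_Z\,|P),\qquad D_h=D-D_z .$$
Thus $D_z$ is the visible part of the divergence and $D_h$ is the hidden part. A letter $x$ in place of $P$ means the point mass at $x$.

Under $PG$, define
$$\imath_P(x,y)=\ln\frac{W(y|x)}{(PW)(y)},\qquad \phi_P=\imath_P-\mathbb E[\imath_P\mid X,Z],\qquad v(P)=\mathbb E[\phi_P^2].$$
The *hidden dispersion* $v_h$ is the minimum of $v(P)$ over capacity-achieving $P$.

### A. Main results

**Theorem 2.1.** Suppose that all entries of $W$ are positive and that $v_h>0$. Then there is an $R_0<C$ such that, for $R_0<R<C$,
$$E_{\rm any}(R)=E^*(R):=\sup_P\ \inf_{V:\ I(P,V)<R}\ \max\left\{D(P,V),\ \frac{R\,D_z(P,V)}{R-I(P,V)}\right\}. \tag{2}$$

*Proof:* See Section V.

For positive $W$, the condition $v_h>0$ holds whenever $F$ has zero-error capacity zero. In that case any two letters $y,y'$ can produce a common $z$. So $v(P)=0$ would make $\imath_P(x,\cdot)$ constant for every $x$ in use, which forces $I(P,G)=0$.

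Formula (2) describes a dilemma. Suppose the feedback looks like $V_Z$. If the encoder keeps sending faster than $I(P,V)$, the channel may really be acting like $V$, and errors occur with exponent $D$. If it slows down to $I(P,V)$, its queue grows whether or not the channel is bad, and the waiting time has exponent $RD_z/(R-I)$. The theorem says that no code escapes this dilemma.

The remaining results hold for all $W$ and $F$. The first two hold at all rates.

**Theorem 2.2.** Let $\alpha>0$. If some $P$ satisfies
$$D(P,V)+\Big[I(P,V)-R+\frac R\alpha D_z(P,V)\Big]^+\ge\alpha\quad\text{for all }V, \tag{3}$$
then $E_{\rm any}(R)\ge\alpha$.

*Proof:* See Section III.

**Theorem 2.3.** The fixed-delay reliability satisfies
$$E_{\rm fd}(R)\le E_h(R):=\sup_P\ \inf\{D(P,V):\ V_Z=G_Z,\ I(P,V)<R\}.$$

*Proof:* See Section IV-B.

**Theorem 2.4.** If $v_h>0$, then
$$\lim_{R\uparrow C}\frac{E_{\rm any}(R)}{(C-R)^2}=\lim_{R\uparrow C}\frac{E_{\rm fd}(R)}{(C-R)^2}=\frac1{2v_h}.$$
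If $v_h=0$, then $\liminf_{R\uparrow C}E_{\rm any}(R)/(C-R)>0$.

*Proof:* See Section IV-C.

### B. Extreme cases and comparisons

*1) No feedback.* If $Z$ is constant, then $D_z=0$ and both $E^*$ and $E_h$ are the sphere-packing exponent. Theorem 2.3 then recovers [2], and $v_h$ is the ordinary dispersion $v$.

*2) Perfect feedback.* If $Z=Y$, then $D_z=D$ and (2) becomes $\sup_P\inf_V RD/(R-I)$. For symmetric channels this is the uncertainty-focusing bound of [4]. Here $v_h=0$, so this endpoint lies outside Theorem 2.1.

*3) Comparison.* By Theorem 2.4, noisy output feedback multiplies the delay needed near capacity by $v_h/v$. For a forward BSC($p$) and a feedback BSC($f$), put $s=p(1-f)+f(1-p)$. Conditioning the forward noise on $X\oplus Z$ gives
$$\frac{v_h}{v}=\frac{f(1-f)}{s(1-s)} .$$

| $f$ (with $p=0.1$) | 0.5 | 0.25 | 0.1 | 0.01 | 0.001 |
|---|---|---|---|---|---|
| Delay relative to no feedback | 1 | 0.89 | 0.61 | 0.10 | 0.011 |

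If the feedback link instead replaces $Y_t$ by a new erasure symbol with probability $\beta_b$, then $v_h=\beta_b v$ for every forward channel. For an erasure channel, the coded acknowledgments of [8] drive the relative delay to zero as $R\to C$. Echoing each output over the same link leaves it at exactly $\beta_b$.

## III. A code that slows down when surprised: Theorem 2.2

The encoder admits bits into a tree code at a rate that falls as the feedback becomes less typical. The decoder is never told this rate. It infers the rate along with the data, using a penalized maximum mutual information rule. Standard bounds on types [16] are used freely.

Put $\mu=R/\alpha$, fix $0<\epsilon<\alpha/2$, and define
$$r(P,V)=[R+\epsilon-\mu D_z(P,V)]^+ .$$
The function $D+\rho(I-R+\mu D_z)$ is convex in $V$ and linear in $\rho\in[0,1]$. By (3) and the minimax theorem, a single $\rho$ makes it at least $\alpha$ for all $V$. Also, $r=0$ implies $D\ge D_z>\alpha$. Hence
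$$D(P,V)+\rho\big(I(P,V)-r(P,V)\big)\ge\alpha-\epsilon\quad\text{for all }V. \tag{4}$$

Divide time into chunks of a large length $m$, and choose types $P_m\to P$. The scheme is:

1. Bits wait in a FIFO queue. A bit is eligible for chunk $k$ if it has arrived by time $(k-1)m$.
2. Let $\widehat V_k$ be the conditional type of $(Y,Z)$ given $X$ in chunk $k$. Put $r_k=r(P_m,\widehat V_k)$ and $r_0=R+\epsilon$. The encoder can compute $r_k$, which depends only on $X$ and $Z$.
3. In chunk $k$ the encoder admits the oldest $c_k=\lfloor mr_{k-1}/\ln2\rfloor$ eligible bits, or all of them if there are fewer. Call this string $s_k$.
4. A *path* is any sequence $(s_1,\dots,s_k)$ of strings of length at most $c_1$. Each path has an independent codeword, uniform over the length-$m$ sequences of type $P_m$. In chunk $k$ the encoder sends the codeword of its current path.
5. After chunk $k$ the decoder picks the path with the largest score $\sum_{l\le k}(m\widehat I_l-|s_l|\ln2)$ and concatenates its strings. Here $\widehat I_l$ is the empirical mutual information between the codeword of $(s_1,\dots,s_l)$ and the outputs of chunk $l$.

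All codewords have the same type, so the $\widehat V_k$ are iid, with $\Pr(\widehat V_k=V)\le e^{-mD(P_m,V)}$.

### A. The queuing delay

Since $D_z\le D$, the expectation $\mathbb E\,e^{mD_z(P_m,\widehat V_k)}$ is at most polynomial in $m$. For large $m$ this gives
$$\mathbb E\,2^{-c_k/\mu}\le \tfrac12e^{-m\alpha}.$$

Fix a bit $i$, first eligible in chunk $k_i$. Let $\mathcal A_j$ be the event that it is not admitted before chunk $j$. Suppose that $j>k_i$ and $\mathcal A_j$ occurs. Let $l<k_i$ be the last chunk before $j$ that left no eligible bit waiting; chunk 1 is such a chunk. Chunks $l+1,\dots,j-1$ then use their full allowances, so
$$\ln 2\sum_{k=l+1}^{j-1}c_k\le (k_i-l)mR .$$
The Chernoff bound, summed over $l$, gives
$$\Pr(\mathcal A_j)\le\min\{1,\ e^{-m\alpha(j-1-k_i)}\}. \tag{5}$$
This also holds trivially for $j\le k_i$.

### B. The decoding delay

Let $\mathcal B_{j,k}$ be the event that some path first differing from the true one in chunk $j$ scores at least as well after chunk $k$. Condition on the bits, the transmitted codewords and all outputs. From chunk $j$ on, the codewords of such paths are still independent and uniform.

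For each such codeword, $\mathbb E\,e^{m\widehat I}$ is at most polynomial in $m$. Moreover $\sum_s2^{-|s|}=c_1+1$. So the sum over these paths of the exponentiated score on chunks $j,\dots,k$ has mean at most ${\rm poly}(m)^{k-j+1}$. The true score on those chunks is at least
$$m\sum_{l=j}^k\big(I(P_m,\widehat V_l)-r_l\big)-m(R+\epsilon).$$

Apply Markov's inequality and $\min\{1,a\}\le a^\rho$, and then average. The event $\mathcal A_j$ is independent of $\widehat V_j,\widehat V_{j+1},\dots$. So (4) and uniform continuity give, for large $m$,
$$\Pr(\mathcal A_j\cap\mathcal B_{j,k})\le \Pr(\mathcal A_j)\,e^{m(R+\epsilon)}\,e^{-m(\alpha-2\epsilon)(k-j+1)}. \tag{6}$$

### C. Finishing the proof

Let $\mathcal B_{k+1,k}$ be the sure event. If bit $i$ is wrong after chunk $k$, then $\mathcal A_j\cap\mathcal B_{j,k}$ occurs for some $j\le k+1$. By (5) and (6), this has probability at most
$$e^{m(R+\epsilon)}\,e^{-m(\alpha-2\epsilon)(k-k_i)}\sum_{a\in\mathbb Z}\min\{1,e^{-m\alpha a}\}\,e^{m(\alpha-2\epsilon)a}.$$
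The series converges and $mk_i<t_i+2m$. So (1) holds with exponent $\alpha-2\epsilon$, and $\epsilon$ is arbitrary. ∎

### D. A strict gain at every rate

Suppose that $W$ is positive and that $F$ has linearly independent rows, as a BSC($f$) with $f\ne1/2$ does. Let $0<R<C$, and let $P$ attain the random-coding exponent
$$E_r(R)=\max_P\min_V\{D+[I-R]^+\}.$$
A minimizing $V$ has the form $V_YF$ and has $I\ge R$. It differs from $G$ on the support of $P$, because at $G$ one can lower $I$ to first order at a second-order cost in $D$. So it has $D_z>0$.

Thus (3) holds strictly for every $V$ at $\alpha=E_r(R)$, and compactness gives $E_{\rm any}(R)>E_r(R)$. Above the critical rate, such feedback therefore beats every code without feedback, however noisy it is.

## IV. Hiding the bad behavior: Theorems 2.3 and 2.4

### A. The test experiment

Both converses run a given encoder over test channels. There are two difficulties. The right test channel depends on the input distribution, which the encoder can adapt. Also, the receiver must be able to retrace the encoder's steps without gaining information from $Z$. The following construction handles both.

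A *rule* is a measurable map $P\mapsto V[P]$ into a finite list of test channels. For each listed $V$ and each $y$, fix a maximal coupling $T=(T(x))_{x\in\mathcal X}$ of the laws $V(\cdot|x,y)$ on $\mathcal Z$, choosing undefined conditionals arbitrarily. Thus
$$\Pr(T(x)=z\text{ for all }x\mid y)=\min_xV(z|x,y).$$

Fix $0<\delta<1$. An observer sees $\Omega$ and $O_1,O_2,\dots$, and $\mathcal O_\tau$ denotes its knowledge at time $\tau$. Step $\tau$ is as follows.

1. Let $P_\tau$ be the conditional law of $X_\tau$ given $\mathcal O_{\tau-1}$, and put $V_\tau=V[P_\tau]$.
2. Draw $Y_\tau$ from $V_{\tau,Y}(\cdot|X_\tau)$, and draw $T_\tau$ from the coupling for $(V_\tau,Y_\tau)$. Feed back $Z_\tau=T_\tau(X_\tau)$.
3. Draw an independent $\xi_\tau\sim{\rm Bernoulli}(\delta)$. The *spot check* $S_\tau$ equals $X_\tau$ if $\xi_\tau=1$ and is blank otherwise.
4. Put $O_\tau=(Y_\tau,T_\tau,S_\tau)$.

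Let $\mathcal H_\tau$ contain $\Omega$, all the bits, and everything drawn through time $\tau$, including the auxiliary variables introduced below. Given $\mathcal H_{\tau-1}$, the pair $(Y_\tau,Z_\tau)$ has law $V_\tau(\cdot|X_\tau)$. Given $\mathcal O_{\tau-1}$ and $Y_\tau$, the table $T_\tau$ is independent of $X_\tau$ and of the bits.

The first lemma uses the importance weighting familiar from label-efficient prediction [17].

**Lemma 4.1.** Let $f_\tau:\mathcal X\to[-b,b]$ be determined by $\mathcal O_{\tau-1}$, and put $\Delta_\tau=f_\tau(X_\tau)-\sum_xP_\tau(x)f_\tau(x)$. Over any $N$ consecutive times, the largest absolute partial sum of the $\Delta_\tau$ has $L^2$ norm at most $8b\sqrt{N/\delta}$.

*Proof:* Write $\Delta_\tau=(1-\xi_\tau/\delta)\Delta_\tau+(\xi_\tau/\delta)\Delta_\tau$. The first term is a martingale difference for $(\mathcal H_\tau)$, and the second is one for $(\mathcal O_\tau)$. Each has second moment at most $4b^2/\delta$. Apply Doob's inequality to each. ∎

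The second lemma lets us run the original decoder on altered outputs.

**Lemma 4.2.** Let $\widetilde Y_\tau$ be adapted to $(\mathcal H_\tau)$. Suppose the conditional law $\widetilde V_\tau$ of $(\widetilde Y_\tau,Z_\tau)$ given $\mathcal H_{\tau-1}$ vanishes wherever $G(\cdot|X_\tau)$ does. Put
$$L_t=\sum_{\tau\le t}\ln\frac{\widetilde V_\tau(\widetilde Y_\tau,Z_\tau)}{G(\widetilde Y_\tau,Z_\tau|X_\tau)} .$$
Then, for every real $a$,
$$\Pr\big(\text{the decoder run on }\widetilde Y^t\text{ gets }B_i\text{ wrong, and }L_t\le a\big)\le e^a\,p_i(t).$$

*Proof:* For any $f\ge0$ determined by $\mathcal H_{\tau-1}$,
$$\mathbb E\big[f(\widetilde Y_\tau,Z_\tau)e^{-(L_\tau-L_{\tau-1})}\,\big|\,\mathcal H_{\tau-1}\big]\le\sum_{y,z}G(y,z|X_\tau)f(y,z).$$
Applying this for $\tau=t,\dots,1$ gives $\mathbb E[\mathbf 1_{\rm error}\,e^{-L_t}]\le p_i(t)$. ∎

### B. Theorem 2.3: fixed delay

The argument follows Pinsker's idea [1], [4] of giving the decoder all earlier bits.

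Suppose that $E_h(R)<\alpha<\alpha'$ and that there are codes with $\sup_ip_i(t_i+d)\le e^{-\alpha'd}$ for arbitrarily large $d$. For each $P$ there is a $V$ with $V_Z=G_Z$, $D(P,V)<\alpha$ and $I(P,V)<R$. These inequalities persist near $P$. By compactness there are a rule and an $\eta>0$ such that
$$V[P]_Z=G_Z,\qquad D(P,V[P])\le\alpha,\qquad I(P,V[P])\le R-2\eta .$$
Run the experiment with $\delta\ln|\mathcal X|\le\eta$. The chain rule gives
$$I(B^k;O^t\mid\Omega)\le \sum_{\tau\le t}I(X_\tau;O_\tau\mid\mathcal O_{\tau-1})\le t(R-\eta). \tag{7}$$

An observer who knows $B^{i-1}$ can use the tables $T_\tau$ to reconstruct $(X_\tau,Z_\tau)$ for every $\tau<t_i$. For those times it draws $\widetilde Y_\tau$ afresh from $G(\cdot|X_\tau,Z_\tau)$. For later times it sets $\widetilde Y_\tau=Y_\tau$. It then runs the decoder at time $t_i+d$.

Since $V_{\tau,Z}=G_Z$, the increments of $L$ vanish before $t_i$. Afterwards they are bounded and have conditional means $D(X_\tau,V_\tau)$. Chebyshev's inequality and Lemma 4.1 give
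$$\Pr\big(L_{t_i+d}>(\alpha+\alpha')d/2\big)=O(1/d),$$
uniformly in $i$ and in the code. By Lemma 4.2, the observer's error probability for $B_i$ tends to zero as $d\to\infty$, uniformly in $i$.

Fano's inequality now gives $I(B^k;O^{t_k+d}\mid\Omega)\ge(1-\epsilon_d)k\ln2$ with $\epsilon_d\to0$. Fixing a large $d$ and letting $k\to\infty$ contradicts (7). ∎

### C. Theorem 2.4: near capacity

The difference $I(P,V)-\mathbb E_{PV}[\imath_P]$ equals $D(V_Y\|W|P)-D(PV_Y\|PW)$. Hence
$$\mathbb E_{PV}[\imath_P]\le I(P,V)\le \mathbb E_{PV}[\imath_P]+D(P,V). \tag{8}$$

*Upper bound.* Only those $P$ with $I(P,G)\ge R$ contribute to $E_h(R)$. As $R\to C$, they approach the set of capacity-achieving inputs, whose common output law is positive. So $\imath_P$ is uniformly bounded on the support of $W$, and $v(P)\ge v_h-o(1)$.

For small $s>0$, put $V^s=G\,(1-s\phi_P)$. This is a test channel with $V^s_Z=G_Z$. The $\chi^2$ bound on divergence and (8) give
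$$D(P,V^s)\le s^2v(P),\qquad I(P,V^s)\le I(P,G)-s\,v(P)+s^2v(P). \tag{9}$$
More precisely, $D(P,V^s)=\frac12s^2v(P)+O(s^3)$.

If $v_h>0$, take $s=(1+\epsilon)(C-R)/v(P)$ for any $\epsilon>0$. Then $I(P,V^s)<R$ near capacity, and so
$$E_h(R)\le(1+o(1))\frac{(C-R)^2}{2v_h}. \tag{10}$$

*Lower bound.* Let $P$ achieve capacity with $v(P)=v_h$, and let $b$ bound $|\imath_P|$. Take $R\ge C/2$ and $\alpha$ small. Condition (3) needs checking only when $D(P,V)\le\alpha$.

The function $\imath_P-\phi_P$ depends only on $(x,z)$. By Pinsker's inequality,
$$\mathbb E_{PV}[\imath_P-\phi_P]+\frac R\alpha D_z\ \ge\ C-b\sqrt{2D_z}+\frac R\alpha D_z\ \ge\ C-\frac{b^2\alpha}{2R}.$$
The variational formula for divergence, applied conditionally on $(X,Z)$, gives for small $\rho>0$
$$-\rho\,\mathbb E_{PV}[\phi_P]\le D_h+\mathbb E_{PV}\ln\mathbb E_G[e^{-\rho\phi_P}\mid X,Z]\le\alpha+\frac{\rho^2}2\big(v_h+O(\sqrt\alpha)\big)+O(\rho^3).$$
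Taking $\rho=\sqrt{2\alpha/v_h}$ yields $\mathbb E_{PV}[\phi_P]\ge-\sqrt{2v_h\alpha}-O(\alpha)$. This also holds when $v_h=0$, since $\phi_P$ then vanishes almost surely.

By (8), there is a constant $A$ such that (3) holds whenever $C-R\ge\sqrt{2v_h\alpha}+A\alpha$. Together with (10) and Theorems 2.2 and 2.3, this proves both claims. ∎

## V. The exact anytime reliability: Theorem 2.1

Throughout this section $W$ is positive and $v_h>0$. The letter $A$ denotes a constant, depending only on $W$ and $F$, that is large enough for Lemmas 5.1 and 5.2.

### A. Achievability

**Lemma 5.1.** There are $R_1\in(C/2,C)$ and $\alpha_1>0$ with the following property. Let $I(P,G)\ge R_1$, $0<\alpha\le\alpha_1$ and $\mu\ge0$, and put
$$\Phi=\min\{I(P,V)+\mu D_z(P,V):\ D(P,V)\le\alpha\}.$$

(a) Every $V$ with $D\le\alpha$ satisfies $I+\mu D_z\ge\Phi+\alpha-D$.

(b) Some minimizer has $I(P,V)>C/2$ and satisfies $|V-G|\le A\sqrt\alpha\,G$ entrywise.

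*Proof:* See the Appendix.

We have $E^*\le E_h$, so $E^*(R)\to0$ as $R\to C$ by (10). Take $R>R_1$ with $E^*(R)\le\alpha_1$. Let $0<\alpha<E^*(R)$ and $\mu=R/\alpha$.

For some $P$ the infimum in (2) exceeds $\alpha$. This $P$ has $I(P,G)\ge R$, since otherwise $V=G$ would make the infimum zero. Every $V$ with $D\le\alpha$ then has either $I\ge R$ or $\mu D_z>R-I$. Hence $\Phi\ge R$, and part (a) gives (3). So $E_{\rm any}(R)\ge E^*(R)$.

### B. Repairing the hidden behavior

The converse must use test channels with $D_z>0$. The encoder then sees trouble and builds a backlog, which it may send in any order or layering. Section IV-B relied on rebuilding all earlier inputs from the earlier bits. That is no longer enough, because the inputs sent while a bit waits may already depend on later bits.

The observer will therefore *predict* the earlier inputs and adjust the outputs as if its predictions were right. Each wrong prediction leaves a small flaw. But each one also shows that the encoder has spent a fixed amount of capacity on something other than the bits that are due. At high rates the second effect outweighs the first.

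**Lemma 5.2.** There is a $\sigma_0\in(0,1/2]$ with the following property. Suppose $|V-G|\le\sigma G$ entrywise, with $0<\sigma\le\sigma_0$. Then there are kernels $K_x(y'|y,T)$, one for each $x\in\mathcal X$, such that:

(a) Draw $(Y,T)$ from input $x$ as in the experiment, put $Z=T(x)$, and draw $Y'\sim K_{\hat x}(\cdot|Y,T)$. The law $V^{x,\hat x}$ of $(Y',Z)$ satisfies
$$D\big(V^{x,\hat x}\,\|\,G(\cdot|x)\big)\le D_z(x,V)+A\sigma^2\,\mathbf 1\{x\ne\hat x\}.$$

(b) For all $y$ and $T$,
$$D\big(K_x(\cdot|y,T)\,\|\,K_{\hat x}(\cdot|y,T)\big)\le A\sigma\,\mathbf 1\{x\ne\hat x\}.$$

*Proof:* Let $w$ and $f$ be the smallest positive entries of $W$ and $F$. Put $\gamma=wf/6$, $\sigma_0=\gamma/10$ and $\mathcal Y_z=\{y:F(z|y)>0\}$. Since $V_Y\ge w/2$ and $V(z|x,y)\ge F(z|y)/3$,
$$a_x(y,z):=\Pr(Y=y,\ T\equiv z\mid x)\ge\gamma\qquad\text{for }y\in\mathcal Y_z .$$
The desired correction is
$$e_x(y,z)=V_Z(z|x)\,G(y|x,z)-V(y,z|x).$$
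It satisfies $|e_x|\le2\sigma$ and $\sum_{y\in\mathcal Y_z}e_x(y,z)=0$.

If $T\equiv z$ and $y\in\mathcal Y_z$, set
$$K_x(y'|y,T)=\frac{3\sigma+e_x(y',z)}{|\mathcal Y_z|\,a_x(y,z)}\qquad\text{for }y'\in\mathcal Y_z\setminus\{y\},$$
and leave the remaining mass at $y$. In all other cases $K_x$ leaves $y$ unchanged. The displayed entries lie between $\sigma/|\mathcal Y_z|$ and $5\sigma/(\gamma|\mathcal Y_z|)$. So the probability of a move is at most $5\sigma/\gamma\le1/2$. The divergence in (b) is therefore at most
$$(5\sigma/\gamma)\ln(5/\gamma)-\ln(1-5\sigma/\gamma)\le A\sigma .$$

When $\hat x=x$, the net flow of probability into $(y',z)$ is
$$\frac1{|\mathcal Y_z|}\sum_{y\in\mathcal Y_z}\big(e_x(y',z)-e_x(y,z)\big)=e_x(y',z).$$
Thus $V^{x,x}(y,z)=V_Z(z|x)G(y|x,z)$, whose divergence from $G(\cdot|x)$ is $D_z(x,V)$.

For any $\hat x$, the law $V^{x,\hat x}$ stays within the support of $G(\cdot|x)$, because $W$ is positive. Its $\ell_1$ distance from $G(\cdot|x)$ is at most $\sigma+10\sigma/\gamma$. The $\chi^2$ bound completes (a). ∎

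### C. Setting up the converse

We may assume that the rows of $W$ are distinct. Deleting a duplicate input leaves $E_{\rm any}$ and $C$ unchanged, cannot raise $E^*$, and cannot lower $v_h$. Let $\Delta$ be the least $\ell_1$ distance between two rows, and put $c_0=\Delta^2/32$.

Write $\sigma=A\sqrt\alpha$. Choose $\alpha_0\le\alpha_1$ so that every $\alpha\le\alpha_0$ satisfies
$$\sigma\le\min\{\sigma_0,\Delta/4\},\qquad A\sigma\Big(1+\frac{2A\sigma^2}{\alpha}\Big)\le\frac{c_0}2,\qquad \frac{6A\sigma}{C}\le1 . \tag{11}$$
Choose $R_0\in[R_1,C)$ so that $E^*(R)<\alpha_0$ for $R>R_0$. Fix such an $R$, and suppose that a code satisfies (1) with $E^*(R)<\alpha\le\alpha_0$. We derive a contradiction. Put $\mu=R/\alpha$.

*The rule.* Pick $\alpha'\in(E^*(R),\alpha)$. If $I(P,G)<R$, take $V=G$. Otherwise take the minimizer of Lemma 5.1(b) for the parameters $(\alpha',R/\alpha')$, whose value is below $R$ by (2). In both cases
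$$D<\alpha\qquad\text{and}\qquad R-\mu D_z>\max\{I,C/2\}.$$
These inequalities persist near $P$. By compactness there are an $\eta>0$ and a rule whose channels all satisfy $|V-G|\le\sigma G$ and
$$D(P,V[P])\le\alpha,\qquad R-\mu D_z(P,V[P])\ge\max\{I(P,V[P])+\eta,\ C/2\}.$$
In the experiment, put $r_\tau=R-\mu D_z(P_\tau,V_\tau)\in[C/2,R]$. Then
$$D_z(P_\tau,V_\tau)=\alpha-\frac{r_\tau}\mu,\qquad D_h(P_\tau,V_\tau)\le \frac{r_\tau}\mu,\qquad I(P_\tau,V_\tau)\le r_\tau-\eta. \tag{12}$$

*Stages.* Fix an integer $J>6R/\eta$ and let $n\to\infty$. Put $\lambda=n\ln2$ and $\delta=n^{-1/3}$. For $0\le j\le J$, let $B_{(j)}$ be the first $jn$ bits, and let $u_j$ be the first $t\ge 0$ with $\sum_{\tau\le t}r_\tau\ge j\lambda$. Then
$$\sum_{\tau\le u_j}r_\tau=j\lambda+O(1),\qquad J\lambda/R\le u_J\le N:=\lceil2J\lambda/C\rceil . \tag{13}$$
The event $\{\tau\le u_j\}$ is determined by $\mathcal O_{\tau-1}$.

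Below, $o(n)$ denotes a random quantity whose ratio to $n$ tends to zero in probability. "With high probability" means with probability tending to one. Up to time $N$, all partial sums of bounded martingale differences are $o(n)$, and so are the sums in Lemma 4.1. Since $J$ is fixed, statements made for given stage indices hold for all of them at once.

*Predictions.* Let $q^j_\tau$ be the conditional law of $Y_\tau$ given $\mathcal O_{\tau-1}$ and $B_{(j)}$. Let $\widehat X^j_\tau$ be the letter $x$ whose row $V_{\tau,Y}(\cdot|x)$ is closest to $q_\tau^j$ in $\ell_1$, with ties broken in a fixed order. Count the mistakes:
$$M_j=\#\{\tau\le u_j:\ X_\tau\ne\widehat X^j_\tau\}.$$
By (11), the rows of $V_{\tau,Y}$ are at least $\Delta/2$ apart. Every row other than the closest is thus at least $\Delta/4$ from $q^j_\tau$. Pinsker's inequality gives
$$D\big(V_{\tau,Y}(\cdot|X_\tau)\,\|\,q^j_\tau\big)\ge c_0\,\mathbf 1\{X_\tau\ne\widehat X^j_\tau\}. \tag{14}$$

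Let $\pi_k$ be the observer's posterior probability, at time $u_k$, of the true value of $B_{(k)}$. We bound $-\ln\pi_k$ from both sides.

### D. Wrong predictions waste capacity

**Lemma 5.3.** For $1\le k\le J$,
$$-\ln\pi_k\ge\eta u_k+c_0M_k-o(n).$$

*Proof:* Apply Bayes' rule one observation at a time. The factors for $T_\tau$ cancel. The spot checks add to $\ln\pi_k$ at most
$$\sum_{\tau\le N}\xi_\tau\ln\frac1{\Pr(X_\tau\mid\mathcal O_{\tau-1},Y_\tau,T_\tau)} .$$
This sum is nonnegative with mean at most $\delta N\ln|\mathcal X|$, so it is $o(n)$. Hence
$$-\ln\pi_k\ge k\lambda-\sum_{\tau\le u_k}\ln\frac{V_{\tau,Y}(Y_\tau|X_\tau)}{q^0_\tau(Y_\tau)}+\sum_{\tau\le u_k}\ln\frac{V_{\tau,Y}(Y_\tau|X_\tau)}{q^k_\tau(Y_\tau)}-o(n).$$
The summands are bounded. At a cost of $o(n)$, replace them by their conditional means given $\mathcal H_{\tau-1}$.

By (14), the second sum is then at least $c_0M_k$. By Lemma 4.1, the first is $\sum_{\tau\le u_k}I(P_\tau,V_\tau)+o(n)$. By (12) and (13), this is at most $k\lambda-\eta u_k+o(n)$. ∎

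### E. An anytime code can be decoded with little help

Call a pair $(l,k)$ with $0\le l<k\le J$ *admissible* if
$$A\sigma^2M_j\le(k-l-2)\lambda/\mu\qquad\text{for all }j<l. \tag{15}$$
This is a random event. It always holds when $l=0$.

**Lemma 5.4.** With high probability, every admissible pair satisfies
$$-\ln\pi_k\le\lambda+A\sigma(M_l+u_k-u_l)+o(n).$$

*Proof:* Write $K_{x,\tau}$ for the distribution $K_x(\cdot|Y_\tau,T_\tau)$ that Lemma 5.2 provides for $V_\tau$. Add two kinds of variables to the experiment. Neither affects its evolution.

- The *exact repair* $Y'_\tau$ is drawn from $K_{X_\tau,\tau}$. The observer does not see it.
- The *predicted repair* $Y^j_\tau$ is drawn from $K_{\widehat X^j_\tau,\tau}$, using a separate independent uniform variable $U_\tau$. An observer who knows $B_{(j)}$ and $U$ can compute it.

For $j<l$, define the hybrid sequence
$$Y^{j,l}_\tau=\begin{cases}Y^j_\tau,&\tau\le u_j,\\ Y_\tau,&u_j<\tau\le u_l,\\ Y'_\tau,&\tau>u_l.\end{cases}$$

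*Step 1: the decoder works on these sequences.* Apply Lemma 4.2 to $Y'$ and to each $Y^{j,l}$. Use (1) and a union bound over $i\le Jn$ and $t\le N$. Outside an event of probability $O(n^2e^{-\sqrt n})$, the decoder run on any of these sequences gets $B_i$ right at time $t$ whenever that sequence has
$$L_t\le\alpha(t-t_i)-\sqrt n. \tag{16}$$

The increments of $L$ are bounded, because their laws come from a finite list that does not depend on $n$. For $Y^{j,l}$, Lemma 5.2(a) gives
$$L_{u_k}\le\sum_{\tau\le u_k}D_z(X_\tau,V_\tau)+A\sigma^2M_j+\sum_{u_j<\tau\le u_l}D_h(X_\tau,V_\tau)+o(n).$$
By Lemma 4.1, (12) and (13), this implies
$$L_{u_k}\le\alpha u_k-\frac{k\lambda}\mu+A\sigma^2M_j+\frac{(l-j)\lambda}\mu+o(n).$$
The bits of $B_{(j+1)}$ have $\alpha t_i\le(j+1)\lambda/\mu+\alpha$. If (15) holds, these bits satisfy
$$L_{u_k}\le\alpha(u_k-t_i)-\lambda/\mu+o(n),$$
which gives (16).

For $Y'$, the same calculation gives $L_{u_k}\le\alpha u_k-k\lambda/\mu+o(n)$. This gives (16) for the bits of $B_{(k-1)}$.

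So the following holds with high probability.

> (∗) If $(l,k)$ is admissible, then at time $u_k$ the decoder recovers $B_{(j+1)}$ from $Y^{j,l}$ for every $j<l$, and it recovers $B_{(k-1)}$ from $Y'$.

*Step 2: a guessing procedure.* Fix $(l,k)$. Using only $(\Omega,O^{u_k},U)$ and private coins, guess the exact repairs up to time $u_k$ and the bits $B_{(k)}$ as follows.

1. For $u_l<\tau\le u_k$, guess $Y'_\tau$ by drawing from $K_{\widehat X^0_\tau,\tau}$.
2. For $j=0,\dots,l-1$, form $Y^{j,l}$ from those guesses and the current guess of $B_{(j)}$. Run the decoder at time $u_k$ to guess $B_{(j+1)}$.
3. Compute $\widehat X^l$ from the guess of $B_{(l)}$. For $\tau\le u_l$, guess $Y'_\tau$ by drawing from $K_{\widehat X^l_\tau,\tau}$.
4. Run the decoder on the guessed $Y'$ to guess $B_{(k-1)}$. Guess the remaining $n$ bits uniformly.

Predictions based on impossible guesses are defined arbitrarily. Let $g(b,y')$ be the conditional probability, given $(\Omega,O^{u_k},U)$, that the procedure returns $(b,y')$.

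Put $\check X_\tau=\widehat X^l_\tau$ for $\tau\le u_l$ and $\check X_\tau=\widehat X^0_\tau$ afterwards. Suppose that $(l,k)$ is admissible and (∗) holds. Correct draws in item 1 then make item 2 return the true $B_{(l)}$, by induction on $j$. Correct draws in item 3 make item 4 return the true $B_{(k-1)}$. Therefore
$$g(B_{(k)},Y')\ge e^{-\lambda}\prod_{\tau\le u_k}K_{\check X_\tau,\tau}(Y'_\tau). \tag{17}$$

*Step 3: guessing cannot beat the posterior.* Define
$$\Gamma=\frac{g(B_{(k)},Y')}{\pi_k\prod_{\tau\le u_k}K_{X_\tau,\tau}(Y'_\tau)} .$$
Given the bits, $\Omega$, $U$ and all observations, the $Y'_\tau$ are independent with laws $K_{X_\tau,\tau}$. Averaging over them bounds the conditional mean of $\Gamma$ by $\sum_{y'}g(B_{(k)},y')/\pi_k$. Averaging this over $B_{(k)}$, given $(\Omega,O^{u_k},U)$, shows that $\mathbb E\,\Gamma\le1$.

So $\ln\Gamma\le\sqrt n$ with high probability. Combining this with (17),
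$$-\ln\pi_k\le\lambda+\sum_{\tau\le u_k}\ln\frac{K_{X_\tau,\tau}(Y'_\tau)}{K_{\check X_\tau,\tau}(Y'_\tau)}+\sqrt n .$$
The summands are bounded. By Lemma 5.2(b), their conditional means are at most $A\sigma\mathbf 1\{X_\tau\ne\check X_\tau\}$. These means add up to at most $A\sigma(M_l+u_k-u_l)$. ∎

### F. Finishing the proof

Let $M^*=\max_{j\le J}M_j$ and $a=2+\lceil\mu A\sigma^2M^*/\lambda\rceil$. For each $k\ge1$, the pair with $l=\max\{k-a,0\}$ is admissible. Since $r_\tau\ge C/2$ and $\mu\le C/\alpha$,
$$u_k-u_l\le\frac{2a\lambda}C+O(1)\le\frac{6\lambda}C+\frac{2A\sigma^2}{\alpha}M^*+O(1).$$
Lemmas 5.3 and 5.4, together with (11), now give with high probability
$$\eta u_k+c_0M_k\le\frac{c_0}2M^*+3\lambda\qquad\text{for all }0\le k\le J.$$
The case $k=0$ is trivial, since $u_0=M_0=0$.

Choosing $k$ with $M_k=M^*$ gives $c_0M^*/2\le3\lambda$. Choosing $k=J$ then gives $\eta u_J\le6\lambda$. But (13) and the choice of $J$ give $\eta u_J\ge\eta J\lambda/R>6\lambda$. This contradiction proves $E_{\rm any}(R)\le E^*(R)$ and completes the proof of Theorem 2.1. ∎

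This converse never used the fact that bits are unavailable before they arrive. So Theorem 2.1 remains true if the encoder knows the whole stream in advance and the $t_i$ only set the delay clocks in (1).

## VI. Conclusions

For channels like the BSC, the value of noisy output feedback for anytime communication at high rates is given exactly by (2). An optimal encoder slows down in proportion to how surprising its feedback is, and it never has to tell the decoder.

For all DMCs, the first-order gain near capacity is set by the hidden dispersion. The gain degrades gradually as the feedback gets noisier, but it is bounded as soon as any dispersion is hidden. For erasure channels, the unbounded gain in [8] therefore depends on coding over the return link.

Three questions remain open:

- The threshold $R_0$ comes from crude constants. We do not know whether (2) is exact at every rate where Theorem 2.2 achieves it.
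- Lemma 5.2 needs a positive forward channel. For channels with zeros, the bounds are shown to agree only to first order near capacity.
- A code designed for a single delay might beat (2), although Theorem 2.4 limits any such advantage to lower-order terms.

## Appendix: Proof of Lemma 5.1

Let $w=\min W$ and $b=\ln(2/w)$, so that $|\imath_P|\le b$. By continuity and compactness, there is an $R_1\in(C/2,C)$ such that $I(P,G)\ge R_1$ implies $v(P)\ge v_h/2$.

Let $V^*$ be a minimizer, with its rows outside the support of $P$ set equal to those of $G$. By (8) and Pinsker's inequality,
$$\Phi\ge I(P,V^*)\ge I(P,G)-b\sqrt{2\alpha}. \tag{18}$$
This exceeds $C/2$ for small $\alpha$.

The program is convex and $G$ is strictly feasible. So there is a multiplier $\nu\ge0$ such that
$$I(P,V)+\mu D_z(P,V)+\nu\big(D(P,V)-\alpha\big)\ge\Phi\quad\text{for all }V, \tag{19}$$
with equality at $V^*$.

Insert $V^s$ from (9), with $s=2b\sqrt{2\alpha}/v(P)$. This is a valid channel for small $\alpha$. Using (18), we get $(1+\nu)s^2v(P)\ge s\,v(P)/2$, and so
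$$1+\nu\ge\frac{v_h}{8b\sqrt{2\alpha}} .$$
For small $\alpha$ we therefore have $\nu\ge\max\{1,c/\sqrt\alpha\}$, where $c>0$ depends only on $W$ and $F$. Part (a) follows from (19) and $\nu\ge1$.

For part (b), let $q=PV^*_Y$. Since $\|q-PW\|_1\le\sqrt{2\alpha}$, we have $q\ge w/2$ for small $\alpha$, and hence $|\ln(W/q)|\le b$. Every $V$ satisfies
$$I(P,V)\le\sum_xP(x)\,D(V_Y(\cdot|x)\|q),$$
with equality at $V^*$.

Fix $x$ with $P(x)>0$, and apply (19) to the channel obtained from $V^*$ by replacing row $x$ with $G(\cdot|x)$. This gives
$$\nu D(x,V^*)\le D(W(\cdot|x)\|q)-D(V^*_Y(\cdot|x)\|q)\le b\,\|V^*(\cdot|x)-G(\cdot|x)\|_1 .$$
The last step uses the tangent at $W(\cdot|x)$ to the convex function $D(\cdot\|q)$. Pinsker's inequality now yields
$$\|V^*(\cdot|x)-G(\cdot|x)\|_1\le 2b/\nu\le 2b\sqrt\alpha/c .$$
Dividing by the smallest positive entry of $G$ proves (b). ∎

## References

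[1] M. S. Pinsker, "Bounds on the probability and of the number of correctable errors for nonblock codes," *Probl. Peredachi Inf.*, vol. 3, no. 4, 1967.

[2] H. Palaiyanur and A. Sahai, "On Haroutunian's exponent for parallel channels and an application to fixed-delay codes without feedback," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[3] G. D. Forney, Jr., "Convolutional codes II. Maximum-likelihood decoding," *Information and Control*, vol. 25, 1974.

[4] A. Sahai, "Why do block length and delay behave differently if feedback is present?" *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] R. L. Dobrushin, "An asymptotic bound for the probability error of information transmission through a channel without memory using the feedback," *Problemy Kibernetiki*, vol. 8, 1962.

[6] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: scalar systems," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

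[7] R. W. Lucky, "A survey of the communication theory literature: 1968–1973," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[8] A. Sahai, "Balancing forward and feedback error correction for erasure channels with unreliable feedback," arXiv:0712.0871, 2007.

[9] S. C. Draper and A. Sahai, "Variable-length channel coding with noisy feedback," *European Trans. Telecommunications*, vol. 19, 2008.

[10] Y.-H. Kim, A. Lapidoth, and T. Weissman, "The Gaussian channel with noisy feedback," in *Proc. IEEE ISIT*, 2007.

[11] M. V. Burnashev and H. Yamamoto, "On reliability function of BSC with noisy feedback," arXiv:1011.2180, 2010.

[12] S.-H. Lee, V. Y. F. Tan, and A. Khisti, "Exact moderate deviation asymptotics in streaming data transmission," arXiv:1604.06848, 2016.

[13] A. Lalitha, A. Khina, and T. Javidi, "Causal posterior matching and its applications," arXiv:2012.03492, 2020.

[14] N. Guo and V. Kostina, "Reliability function for streaming over a DMC with feedback," arXiv:2202.05770, 2022.

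[15] C. Chang and A. Sahai, "The price of ignorance: the impact of side-information on delay for lossless source-coding," preprint, 2007.

[16] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[17] N. Cesa-Bianchi, G. Lugosi, and G. Stoltz, "Minimizing regret with label efficient prediction," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
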